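\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\rank}{\operatorname{rank}}

\title[Arakelov Inequality and $p$-Rank Zero Locus]
{A Direct Proof of the Arakelov Inequality in Characteristic $p$
and of the Upper Bound of $p$-Rank Zero Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Arakelov inequality of Lu, Sheng and Zuo for
semi-stable families of curves of genus $g\geq 1$ in characteristic $p$ with
nonzero Kodaira-Spencer map. Szpiro's theorems on the relative canonical
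class, which carry the original proof, are replaced by an elementary lemma on
one smooth fiber. The coefficient $2g$ improves to $2g-\frac32$. As an
application we obtain, in sharper form, their bound for the number of fibers
of $p$-rank zero.
\end{abstract}

\maketitle

\section{Introduction}

Consider a non-isotrivial semi-stable family $f:X\to C$ of curves of genus
$g\geq1$ over a smooth projective curve, degenerating over $S\subset C$. Over
the complex numbers the Arakelov inequality, in the form due to E. Viehweg and
K. Zuo \cite{VZ}, says that every nonzero subsheaf
$\sE\subset f_*\omega_{X/C}^{\nu}$ satisfies
$$
\frac{\deg\sE}{\rank\sE}\leq\frac{\nu}{2}\deg\Omega_C(S).
$$
J. Lu, M. Sheng and K. Zuo found the following counterpart over
$k=\overline{\mathbb F}_p$, for $p$ odd.

\begin{theorem}[Lu-Sheng-Zuo, Theorem 1.2 \cite{LSZ}]\label{LSZ}
If $f$ is defined over $k$ and its Kodaira-Spencer map is nonzero, then every
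nonzero coherent subsheaf $\sE\subset f_*\omega_{X/C}^{\nu}$, $\nu\geq1$,
satisfies
$$
\frac{\deg\sE}{\rank\sE}<2\nu g\deg\Omega_C(S).
$$
\end{theorem}

For $g\geq2$ their proof depends on two theorems of L. Szpiro \cite{Sz}: the
sheaf $\omega_{X/C}$ is nef and big, and
$K_{X/C}^2<4g(g-1)\deg\Omega_C(S)$. The reduction to these theorems uses the
Harder-Narasimhan filtration, Nakai's criterion, Bertini's theorem and the
semi-stability of separable pull-backs. The later results known to us concern
the single sheaf $\sE=f_*\omega_{X/C}$, for which they give better constants.
X. Yuan and T. Zhang \cite{YZ} bound its degree by $g^2\deg\Omega_C(S)$, again
through Szpiro's inequality. H. M. Sun and W.-Y. Xu \cite{SX} reach the complex
coefficient when $X$ is Hodge-Witt and $|S|\geq2$.

Our purpose is to prove Theorem \ref{LSZ} without Szpiro's theorems, without
the tools of that reduction, and without intersection theory on $X$. The
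result is slightly stronger and allows $p=2$.

\begin{theorem}[Theorem \ref{main}]
Under the hypotheses of Theorem \ref{LSZ}, for any prime $p$, one has
$\deg\Omega_C(S)>0$ and
$$
\frac{\deg\sE}{\rank\sE}\leq\nu\Big(2g-\frac32\Big)\deg\Omega_C(S).
$$
\end{theorem}

The idea is as follows. The transposed Kodaira-Spencer map is a nonzero map
$f_*\omega_{X/C}^2\to\Omega_C(S)$, so $f_*\omega_{X/C}^2$ cannot be more
positive than $\Omega_C(S)$. On the other hand, one subsheaf $\sE$ of large
slope makes the whole bundle $f_*\omega_{X/C}^2$ positive. To see this we
multiply by a high power of $\sE$ and apply the trace of Frobenius. It is enough
to check on one smooth fiber that the resulting map is onto.

The ingredients have clear sources. Playing effective positivity of
$f_*\omega_{X/C}^2$ against the Kodaira-Spencer map is the strategy of
H. Esnault and E. Viehweg \cite{EV} over $\mathbb C$, where it rests on
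vanishing theorems. Letting the unknown threshold occur on both sides of an
inequality is a familiar device of Viehweg. The trace of Frobenius was used to
prove semi-positivity by Z. Patakfalvi \cite{Pa} and S. Ejiri \cite{Ej}.
Ejiri's argument is the closest to ours: the number $\ell$ below is a version of
his numerical invariant, and the map \eqref{Psi} without the factor
$\sE^{\otimes m}$ is essentially his. Lemma \ref{fiber} is an argument of
H. Tango \cite{Ta}, with poles allowed. What we add is the explicit comparison
in Proposition \ref{compare} and its use for Theorem \ref{LSZ}.

The application in \cite{LSZ} is a bound for the number of fibers of $p$-rank
zero. Their Theorem 1.3 states that, if finite, this number is less than
$[2p^g(2g^2-1)+2g(g-1)]\deg\Omega_C(S)$. This also follows quickly.

\begin{theorem}[Theorem \ref{prank}]
If moreover the generic fiber of $f$ has positive $p$-rank, then at most
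$(p^g+g-1)(2g-\frac32)\deg\Omega_C(S)$ closed fibers have $p$-rank zero.
\end{theorem}

Section 2 states the comparison of slopes and derives the Arakelov inequality
from it. Section 3 proves the comparison. Section 4 treats the $p$-rank zero
locus.

\medskip

\textbf{Notations and Conventions:} From now on $k=\overline{\mathbb F}_p$
with $p$ any prime, and $f:X\to C$ is a semi-stable family of genus $g\geq 1$
over $k$ with nonzero Kodaira-Spencer map. Thus $X$ is a smooth projective
surface, the generic fiber is smooth, and all fibers are connected reduced nodal
curves containing no $(-1)$-curve. We write $b$ for the genus of $C$,
$\mu=\deg/\rank$ for the slope, $F_e:C\to C$ for the $e$-th iterate of the
absolute Frobenius, and
$$
\omega=\omega_{X/C},\qquad W_n=f_*\omega^n\quad(n\geq1),\qquad
d=\deg\Omega_C(S).
$$
We use three standard facts.

(A) The sheaves $W_n$ and $R^1f_*\omega^{1-n}$ are mutually dual vector
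bundles, and they commute with base change. In particular the Kodaira-Spencer
map $\Omega_C(S)^{-1}\to R^1f_*\omega^{-1}$ transposes to a nonzero map
$$
\kappa:W_2\to\Omega_C(S).
$$

(B) The smooth closed fibers are not all isomorphic to one curve $Y$.
Otherwise the scheme of isomorphisms from $Y$ to the fibers, which is unramified
over $C\setminus S$ (Theorem 1.11 \cite{DM}), would surject onto
$C\setminus S$. The family would then be constant on an \'etale cover of a dense
open set, and $\kappa$ would vanish. (For $g=1$ one first chooses a section,
\'etale locally, and uses pointed curves.)

(C) Let $q=p^e$ and let $N$ be a line bundle on $X$. The $q$-th power map
$N\to N^q$ is additive and $q$-linear, so it induces $\sO_C$-linear maps
$$
F_e^*R^if_*N\to R^if_*N^q.
$$
For the bundles in (A) these are given at a closed point, with fiber $Y$, by
$1\otimes x\mapsto x^q$ for $x\in H^i(Y,N|_Y)$. Every vector of the source has
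the form $1\otimes x$, because $k$ is perfect. As a nonzero section has a
nonzero $q$-th power, we get in particular an inclusion
$F_e^*W_n\subset W_{qn}$.

\section{Arakelov Inequality for Semi-stable Families with Nonzero
Kodaira-Spencer Map}

The goal of this section is the following statement.

\begin{theorem}\label{main}
One has $d>0$, and every nonzero coherent subsheaf $\sE\subset W_\nu$,
$\nu\geq1$, satisfies
\begin{equation}\label{bound}
\mu(\sE)\leq\nu\Big(2g-\frac32\Big)d.
\end{equation}
In particular $\mu(\sE)<2\nu gd$.
\end{theorem}

We measure positivity by generic generation. Fix a closed point $P\in C$. For a
vector bundle $V\neq0$ on $C$, let $t(V)$ be the largest integer $t$ such that
the global sections of $V(-tP)$ generate it at the generic point. Every $t\ll0$
has this property, and the property forces $t\leq\mu(V)$ because
$\det V(-tP)$ then has a nonzero section. Pulling back sections gives
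$t(F_1^*V)\geq p\,t(V)$. So the sequence $p^{-e}t(F_e^*V)$ is non-decreasing and
bounded by $\mu(V)$, and we put
$$
\ell(V)=\lim_{e\to\infty}p^{-e}\,t(F_e^*V)\in\mathbb R.
$$
This number obeys three rules:
\begin{itemize}
\item[(i)] $\ell(V)\leq\mu(V)$, with equality for $V=\sO_C(aP)$,
$a\in\mathbb Z$;
\item[(ii)] $\ell(F_e^*V)=p^e\ell(V)$;
\item[(iii)] if there is a generically surjective map
$V_1\otimes\cdots\otimes V_r\to V$, then $\sum_i\ell(V_i)\leq\ell(V)$.
\end{itemize}
The first two are immediate. The third holds for $t$, by multiplying sections,
and passes to $\ell$ because $F_e^*$ preserves generic surjectivity.

\begin{proposition}\label{compare}
Assume $g\geq2$. For $\nu\geq1$, $n\geq2$ and every nonzero coherent subsheaf
$\sE\subset W_\nu$ one has
$$
\frac{\mu(\sE)}{\nu}\leq(4g-3)\,\frac{\ell(W_n)}{n}.
$$
\end{proposition}

The proof is given in the next section. Let us first see how it yields the
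theorem.

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Case $g=1$.} Here $W_1$ is a line bundle and $\omega=f^*W_1$, so
$W_\nu=W_1^{\nu}$. As in \cite{LSZ}, the map $\kappa$ gives $2\deg W_1\leq d$,
and \eqref{bound} follows. The degree $12\deg W_1$ of the discriminant is the
number of nodes in the fibers. It is positive, for otherwise the $j$-invariant
would be regular on $C$, hence constant, contrary to (B). So $d>0$.

\smallskip
{\bf Case $g\geq2$.} The map $\kappa$ is generically surjective, so
$\ell(W_2)\leq d$ by (iii) and (i). Now \eqref{bound} follows from Proposition
\ref{compare} with $n=2$.

It remains to show $d>0$, which is needed only for strictness. For $n\geq2$,
rule (i) and the proposition with $\sE=W_n$ give
$\ell(W_n)\leq\mu(W_n)\leq(4g-3)\ell(W_n)$. Hence $\ell(W_n)\geq0$ and
\begin{equation}\label{nonneg}
\deg W_n\geq0\qquad(n\geq2).
\end{equation}
Suppose $d\leq0$. By \eqref{bound}, no subsheaf of
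$F_e^*W_n\subset W_{p^en}$ has positive degree. So for $n\geq2$ and $e\geq0$
the bundle $F_e^*W_n$ is semi-stable of degree zero. We recall a classical fact
of H. Lange and U. Stuhler (S\"atze 1.4 and 1.9 \cite{LS}): a vector bundle on a
smooth projective curve over $\overline{\mathbb F}_p$, all of whose Frobenius
pull-backs are semi-stable of degree zero, becomes trivial on a finite cover.

Choose $h$ such that every smooth fiber, tricanonically embedded, is cut out by
forms of degree $h$. Let $C'\to C$ be a finite cover by a smooth connected
projective curve on which $W_3$ and $W_{3h}$ are trivial. On $C'$ the
multiplication map $\operatorname{Sym}^hW_3\to W_{3h}$ is a constant matrix. Its
kernel at a point over $C\setminus S$ is the space of equations of degree $h$ of
the corresponding fiber. Thus all smooth fibers have the same equations, which
contradicts (B).
\end{proof}

\begin{remark}
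The proof of \eqref{bound} is valid over any algebraically closed field of
characteristic $p$. The hypothesis $k=\overline{\mathbb F}_p$ served only to
exclude $d=0$.
\end{remark}

\section{Frobenius Morphism and Comparison of Slopes in the Pluricanonical
Direct Images}

We begin on a single curve, where Frobenius stays injective on $H^1$ even if
a certain number of poles is allowed.

\begin{lemma}\label{fiber}
Let $Y$ be a smooth projective curve of genus $g\geq2$ over $k$, and $N$ a line
bundle of degree at least $2g-2$. Let $q=p^e$ with $e\geq0$, and let $D\geq0$ be
a divisor of degree less than $q/2$. Then the map
$$
H^1(Y,N^{-1})\to H^1(Y,N^{-q}(D)),\qquad \xi\mapsto\xi^q
$$
is injective.
\end{lemma}

\begin{proof}
We use induction on $e$. If $e=0$, then $D=0$ and the map is the identity. Let
$e\geq1$, and let $(\xi_{ij})$ be a \v Cech cocycle, on an affine cover, whose
class $\xi$ lies in the kernel. Then $\xi_{ij}^q=u_i-u_j$ for local sections
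$u_i$ of $N^{-q}(D)$.

The transition functions of $N^{-q}$ are $p$-th powers, so its rational sections
can be differentiated. The derivative of $\xi_{ij}^q$ is zero. Hence the
$\mathrm du_i$ glue to a global section of $\omega_Y\otimes N^{-q}(2D)$. The
degree of this line bundle is strictly less than
$$
(2g-2)(1-q)+q\leq2-q\leq0,
$$
so $\mathrm du_i=0$. Therefore $u_i=v_i^p$, where $v_i$ is a local section of
$N^{-q/p}(\lfloor D/p\rfloor)$. Taking $p$-th roots gives
$\xi_{ij}^{q/p}=v_i-v_j$. Since $\deg\lfloor D/p\rfloor<q/(2p)$, the induction
hypothesis shows that $\xi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
{\bf Case $\sE\simeq\sO_C(aP)$.} For large $q=p^e$ let $m$ be the largest
integer with $(4g-4)\nu m<q$, and write
\begin{equation}\label{division}
(n-1)q+1=\nu m+nj+r,\qquad j\geq0,\quad n+2\leq r\leq2n+1.
\end{equation}
By (A), the map $F_e^*R^1f_*\omega^{1-n}\to R^1f_*\omega^{(1-n)q}$ of (C)
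transposes to a map $T:W_{(n-1)q+1}\to F_e^*W_n$, the trace of Frobenius. We
compose it with multiplication of sections:
\begin{equation}\label{Psi}
\sE^{\otimes m}\otimes W_n^{\otimes j}\otimes W_r
\to\sE^{\otimes m}\otimes W_{nj+r}
\to W_{(n-1)q+1}\xrightarrow{\,T\,}F_e^*W_n.
\end{equation}
Take a closed point of $C$ at which the fiber $Y$ is smooth and the image of
$\sE$ is spanned by a nonzero section $\sigma\in H^0(Y,\omega_Y^\nu)$. We claim
that the composite \eqref{Psi} is onto at this point.

Two sections of $\omega_Y^n$ without common zero give exact sequences
$$
0\to\omega_Y^{i-n}\to\omega_Y^i\oplus\omega_Y^i\to\omega_Y^{i+n}\to0,
$$
and $H^1(Y,\omega_Y^{i-n})=0$ for $i\geq n+2$. So
$H^0(\omega_Y^n)\otimes H^0(\omega_Y^i)\to H^0(\omega_Y^{i+n})$ is onto for all
$i\geq r$, and the first arrow of \eqref{Psi} is onto. By Serre duality, the
transpose of the composite of the other two arrows is
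$$
1\otimes\xi\mapsto\sigma^m\xi^q\in H^1(Y,\omega_Y^{(1-n)q+\nu m}),
\qquad\xi\in H^1(Y,\omega_Y^{1-n}).
$$
This is injective by Lemma \ref{fiber} for $N=\omega_Y^{n-1}$ and
$D=m\operatorname{div}(\sigma)$, since $\deg D=(2g-2)\nu m<q/2$. The claim
follows.

Thus \eqref{Psi} is generically surjective, and rules (i)--(iii) give
$$
ma+j\,\ell(W_n)+\ell(W_r)\leq q\,\ell(W_n).
$$
By \eqref{division} we have $n(q-j)=q+\nu m+r-1$, so this reads
$$
ma+\ell(W_r)\leq(q+\nu m+r-1)\,\frac{\ell(W_n)}{n}.
$$
Divide by $\nu m$ and let $e\to\infty$. As $r$ takes finitely many values and
$q/(\nu m)\to4g-4$, we obtain $a/\nu\leq(4g-3)\ell(W_n)/n$.

\smallskip
{\bf General case.} Let $q=p^e$ and $a=\lceil q\mu(\sE)\rceil-b$. By
Riemann-Roch,
$$
\chi\big((F_e^*\sE)(-aP)\big)=\big(q\mu(\sE)-a+1-b\big)\rank\sE>0.
$$
Together with (C) this gives inclusions
$\sO_C(aP)\subset F_e^*\sE\subset W_{q\nu}$. The first case, with $q\nu$ in
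place of $\nu$, yields
$$
\frac{q\mu(\sE)-b}{q\nu}\leq\frac{a}{q\nu}\leq(4g-3)\,\frac{\ell(W_n)}{n},
$$
and we let $e\to\infty$.
\end{proof}

This completes the proof of Theorem \ref{main}, and so of Theorem \ref{LSZ}.

\section{Upper Bound for the Number of Fibers of $p$-Rank Zero}

A fiber $Y$ has $p$-rank zero exactly when Frobenius is nilpotent on the
$g$-dimensional space $H^1(Y,\sO_Y)$, that is, when its $g$-th iterate vanishes.
As in \cite{LSZ}, let $V_0(f)\subset C$ be the set of closed points with such a
fiber.

\begin{theorem}\label{prank}
If the generic fiber of $f$ has positive $p$-rank, then
$$
|V_0(f)|\leq(p^g+g-1)\Big(2g-\frac32\Big)d
<\big[2p^g(2g^2-1)+2g(g-1)\big]d.
$$
\end{theorem}

\begin{proof}
Put $M=(2g-\frac32)d>0$. We note first that $\deg W_1\geq0$. For $g=1$ this was
shown in Section 2. For $g\geq2$ it follows from \eqref{nonneg} and the relation
$13\deg W_1=\deg W_2+\delta$ (Theorem 5.10 \cite{Mu}), where $\delta$ is the
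number of nodes in the fibers.

Following \cite{LSZ}, consider the map $F_g^*R^1f_*\sO_X\to R^1f_*\sO_X$ of
(C). It is nonzero by hypothesis and vanishes at every point of $V_0(f)$. So
$V_0(f)$ is finite; let $Z$ be the corresponding reduced divisor. The transposed
map $W_1\to F_g^*W_1$ has an image $\sI\neq0$ with
$\sI(Z)\subset F_g^*W_1\subset W_{p^g}$. By Theorem \ref{main},
$$
\mu(\sI)+|V_0(f)|\leq p^gM.
$$
The kernel of $W_1\to\sI$ has rank at most $g-1$, hence degree at most $(g-1)M$
by the same theorem. Therefore $\deg\sI\geq-(g-1)M$, and so
$\mu(\sI)\geq-(g-1)M$. This proves the first inequality. The second holds
because $M<2gd$ and $g\leq2g^2-1$.
\end{proof}

\end{document}
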